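# Tensor Products of Minimal Representations: Multiplicity One and the Quaternionic Plancherel Formula.

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $G$ be a real simple Lie group whose complexified Lie algebra is simple and not of type $A$. We prove Kobayashi's conjecture that, for any two minimal representations $\Pi_1,\Pi_2$ of $G$, each irreducible representation occurs at most once as a quotient of $\Pi_1\otimes\Pi_2$. The result holds already for Harish-Chandra modules.

We then decompose the unitary tensor square of the minimal representation for the quaternionic groups $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ and $E_{8(-24)}$. It consists of two continuous series induced from the Heisenberg parabolic and one infinite discrete series. The continuous spectrum is governed by Wilson polynomials. Each discrete summand is generated by an explicit vector.

## §1. Introduction.

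**I. Multiplicities in Tensor Products.** Let $G$ be a connected non-compact real Lie group with finite center. We assume that its complexified Lie algebra $\mathfrak g$ is simple and not of type $A$. An irreducible admissible representation of $G$ is *minimal* if its annihilator in $\mathcal U(\mathfrak g)$ is the Joseph ideal.

Given two such representations, realized on their smooth vectors, put
$$m(\Pi_1\otimes\Pi_2)=\sup_{\Pi}\ \dim \mathrm{Hom}_G(\Pi_1\widehat\otimes\Pi_2,\Pi).\tag{1.1}$$
Here $\Pi$ runs over the irreducible smooth admissible representations of moderate growth, and the maps are continuous. Kobayashi proved that (1.1) is finite and conjectured that it equals $1$ ([Ko, Theorem 8 and Conjecture 12]). We prove this. His conjecture has a second part, on restriction to symmetric subgroups of $G$, which we do not treat.

**II. The Oscillator Case.** The mechanism is visible for the metaplectic group. Let $H$ be the space of even polynomials on $\mathbb C^n$. Then $H\otimes H$ consists of polynomials in two vectors $u,v$. Its highest weight vectors for $U(n)$ are spanned by products $u_1^\alpha v_1^\beta(u_1v_2-u_2v_1)^j$.

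Put $x=u_1^2$ and $y=v_1^2$. The highest weight vectors of a fixed weight have a basis $x^ay^b\sigma$, with $a+b$ and $\sigma$ fixed. A root vector of $\mathfrak g$ acts by a multiple of $x+y$, and modulo $x+y$ a single vector remains. So a map onto an irreducible module is determined by its value on one vector, if the weight is well chosen.

In general a third function $t$ appears besides $x$ and $y$. It is the leading term of the Casimir operator, and so it can be eliminated too.

**III. The Quaternionic Exceptional Groups.** Multiplicity one leaves open the question of which representations occur. We answer it, for the unitary tensor square, in the four cases
$$G=F_{4(4)},\ E_{6(2)},\ E_{7(-5)},\ E_{8(-24)},\qquad d=1,\ 2,\ 4,\ 8.$$
If $\pi$ is the minimal representation, then
$$\pi\widehat\otimes\pi\ \simeq\ \int_0^\infty I(0,i\nu)\,d\nu\ \oplus\ \int_0^\infty I(1,i\nu)\,d\nu\ \oplus\bigoplus_{n>(d+1)/2}A_n .\tag{1.2}$$
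The $I(\varepsilon,i\nu)$ are degenerate principal series. The $A_n$ are irreducible, and for $n\ge 2d+3$ they are derived functor modules.

**IV. Outline of this Paper.** In §2 we recall how minimal representations are realized on cones of highest weight vectors. In §3 we prove the conjecture (Theorem 3.3 and Corollary 3.4). In §4 we compute the Casimir operator on the tensor square in the quaternionic cases. In §5 we state (1.2) precisely, as Theorem 5.1, and carry out the spectral calculations. The proof is completed in §6, and §7 contains examples.

Kobayashi's finiteness theorem rests on a coisotropic action and does not give the value of (1.1). Unitary decompositions are known for highest weight modules and their duals ([Z], [D-S1], [K-O-P]), for conformal groups of Jordan algebras ([D-S2]), and for $O(p,q)$ ([D]). These methods use a parabolic subgroup with abelian nilradical, or a classical dual pair. The four groups above have neither, and we know of no earlier decomposition for them.

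We use Tamori's classification [Ta], and the holomorphic model and norm formula of R. Brylinski [B]. Arguing by degree and leading terms goes back to Howe [H]; see [S] for a recent use with exceptional groups. Orthogonal polynomials serve to find the spectrum of a tensor product in [Z].

## §2. Minimal Representations and Cones of Highest Weight Vectors.

Let $K$ be the complexification of a maximal compact subgroup of $G$, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Fix a Borel subgroup $B\subset K$. We scale the Killing form $(\,,\,)$ so that long roots have squared length $2$. Let $\Omega$ be the corresponding Casimir element.

The $K$-module $\mathfrak p$ has two irreducible summands if $G$ is Hermitian, and one otherwise. Let $e$ be a highest weight vector of a summand, of weight $\psi$, with $(e,\bar e)=1$. If $G$ has a minimal representation, then $e$ lies in the minimal nilpotent orbit $O_{\min}$. The element $h=[e,\bar e]$ then has eigenvalues $0,\pm1$ on $\mathfrak k$.

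Put $Y=K\cdot\bar e$ and $X=\mathbb P(Y)$. Then $X=K/Q$, where $Q$ has Levi factor $K_0=K^h$ and abelian unipotent radical. Each $v\in\mathfrak p$ gives a linear function $f_v=(v,\cdot)$ on $Y$, that is, a section of $\mathcal O(1)$ on $X$.

**Proposition 2.1.** *Let $H$ be the Harish-Chandra module of a minimal representation. There are a choice of $\psi$ and a homogeneous line bundle $\mathcal L$ on $X$ such that*
$$H=\bigoplus_{n\in\mathbb Z}H_n,\qquad H_n=\Gamma(X,\mathcal L(n)),\tag{2.1}$$
*with $H_n\ne0$ exactly for $n\ge0$. Each $v\in\mathfrak p$ acts by $if_v$ plus an operator which does not raise degree. If $G$ is not Hermitian, then $H$ is unique and $\mathcal O(1)$ is not a square in $\mathrm{Pic}\,X$.*

**Proof.** By [Ta], the minimal representations are the following.

(i) The two halves of the oscillator representation, and their duals.

(ii) For the other Hermitian groups, the first non-trivial scalar Wallach representation and its dual.

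(iii) For non-Hermitian groups, at most one representation. When it exists, it is the one listed in [B, Table 6.9].

In (i) and (ii), (2.1) is the familiar list of $K$-types. The component $\mathfrak p\otimes H_n\to H_{n+1}$ of the action is a multiple of the Cartan product. The multiple is non-zero by irreducibility, so we can rescale each $H_n$ to obtain $if_v$.

In (iii) the statements are [B, Lemma 5.3 and Theorem 6.3]. Moreover $Y$ is simply connected by [B, Lemma 5.1]. A square root of $\mathcal O(1)$ would give a connected double cover of $Y$. ∎

## §3. Highest Weight Vectors and Multiplicity One.

Let $H^1,H^2$ be two minimal Harish-Chandra modules, with data $\psi_1,Y_1,X_1$ and $\psi_2,Y_2,X_2$. The tensor product is bigraded by (2.1). Each bigraded piece is the space of sections of a line bundle on $X_1\times X_2$. There are three cases:

(a) $G$ is not Hermitian.

(b) $G$ is Hermitian and $\psi_1=\psi_2$.

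(c) $G$ is Hermitian and $\psi_1\ne\psi_2$.

For $(z_1,z_2)\in Y_1\times Y_2$ put
$$x=(e,z_1),\qquad y=(e,z_2),\qquad t=(z_1,z_2).\tag{3.1}$$
We use $x,y$ in cases (a) and (b), where they have weight $\psi=\psi_1=\psi_2$. We use $t$ in cases (a) and (c), where it is non-zero and $K$-invariant.

No two of the divisors of $x,y,t$ have a common component. Indeed, the first two are pulled back from different factors, while the components of the third are $K$-stable.

We filter $H^1\otimes H^2$ by total degree. Let $F\in S^l(\mathfrak p)$, viewed as a polynomial on $\mathfrak p$. Its symmetrization in $\mathcal U(\mathfrak g)$ raises degree by at most $l$. Its *leading term* is multiplication by $i^lF(z_1+z_2)$. In particular
$$e\ \text{ has leading term }\ i(x+y),\qquad \Omega\ \text{ has leading term }\ -2t.\tag{3.2}$$

The next lemma is a case of [L]. We include the short proof.

**Lemma 3.1.** *$B$ has an open orbit on $X_1\times X_2$.*

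**Proof.** In case (c) the two parabolics are opposite. The open $K$-orbit is then the symmetric space $K/K_0$, on which $B$ has an open orbit.

In cases (a) and (b), $X_1=X_2$. Its big cell is the $1$-eigenspace $\mathfrak k_1$ of $\mathrm{ad}\,h$. The group $\exp\mathfrak k_1\subset B$ acts on $\mathfrak k_1\times\mathfrak k_1$ by diagonal translations. The group $B\cap K_0$ acts on the difference of the two points, and it has an open orbit on $\mathfrak k_1$ by [Sch]. ∎

Let $W_\tau\subset H^1\otimes H^2$ be the space of $B$-eigenvectors of weight $\tau$.

**Proposition 3.2.** *If $W_\tau\neq0$, there are a bihomogeneous vector $\sigma$ and an integer $m\ge0$ such that $W_\tau$ has the basis*
$$\begin{array}{lll}
x^ay^bt^j\sigma, & a+b=m,\ \ j\ge0, & \text{in case (a)},\\
x^ay^b\sigma, & a+b=m, & \text{in case (b)},\\
t^j\sigma, & j\ge 0, & \text{in case (c)}.
\end{array}$$

**Proof.** Let $w,w'\in W_\tau$ be non-zero and bihomogeneous, with bidegrees differing by $(\alpha_1,\alpha_2)$. By Lemma 3.1, two non-zero $B$-invariant rational sections of one line bundle are proportional.

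In case (a) this gives
$$(w'/w)^2=c\,(x/y)^{\alpha_1-\alpha_2}\,t^{\alpha_1+\alpha_2}.$$
If $\alpha_1+\alpha_2$ were odd, the divisor of $x$ would be divisible by $2$, contrary to Proposition 2.1. So $w'/w$ is a constant times a Laurent monomial in $x,y,t$.

In case (b) the center of $\mathfrak k$ forces $\alpha_1+\alpha_2=0$, and so $w'/w=c(x/y)^{\alpha_1}$. In case (c) it forces $\alpha_1=\alpha_2$, and so $w'/w=ct^{\alpha_1}$.

Now divide $w$ by the relevant functions $x,y,t$ for as long as the quotient is a regular section. By (2.1) the result $\sigma$ lies in $H^1\otimes H^2$. Obtain $\sigma'$ from $w'$ in the same way. Then $\sigma'/\sigma$ is a constant times a Laurent monomial. The three divisors have no common components, so a non-zero exponent would allow a further division of $\sigma$ or $\sigma'$. Hence $\sigma'$ is proportional to $\sigma$. Finally, the weight $\tau$ determines $a+b$. ∎

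**Theorem 3.3.** *For every irreducible $(\mathfrak g,K)$-module $V$,*
$$\dim\mathrm{Hom}_{\mathfrak g,K}(H^1\otimes H^2,V)\le1 .$$

**Proof.** The element $\Omega$ acts on $V$ by a scalar $c$. The weight $\tau-n\psi_1$ is not dominant for large $n$. So we can choose a $K$-type $\tau$ of $V$ such that $\tau-\psi_1$ is not a $K$-type of $V$. If $W_\tau=0$, there are no non-zero maps.

Otherwise put $w_0=x^m\sigma$ in cases (a) and (b), and $w_0=\sigma$ in case (c). Proposition 3.2, (3.2) and induction on the degree give
$$W_\tau=\mathbb Cw_0+e\cdot W_{\tau-\psi_1}+(\Omega-c)W_\tau.\tag{3.3}$$
In case (c) the middle term is not needed.

Any $(\mathfrak g,K)$-map $\iota:H^1\otimes H^2\to V$ kills the last two terms of (3.3). If $\iota\neq0$, then $\iota$ is surjective, so it maps $W_\tau$ onto the highest weight vectors of weight $\tau$ in $V$. These therefore form a line, spanned by $\iota(w_0)$. Thus $\iota\mapsto\iota(w_0)$ embeds the Hom space in a line. ∎

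**Corollary 3.4.** *$m(\Pi_1\otimes\Pi_2)=1$ for all minimal representations $\Pi_1,\Pi_2$ of $G$.*

**Proof.** A continuous $G$-map $\Pi_1\widehat\otimes\Pi_2\to\Pi$ is determined on the dense subspace $H^1\otimes H^2$. It sends this subspace into the Harish-Chandra module of $\Pi$. So $m\le1$ by Theorem 3.3.

For the reverse inequality, embed $\Pi_1$ and $\Pi_2$ in principal series by Casselman's theorem. The pointwise tensor product of functions maps $\Pi_1\widehat\otimes\Pi_2$ to a representation of finite length. The map is non-zero because $K$-finite functions are real analytic. The closure of its image has an irreducible quotient. ∎

## §4. The Casimir Operator in the Quaternionic Case.

From now on $G$ is simply connected and is one of the four groups of §1.III. Then $K=SL_2\times K'$ and $\mathfrak p=\mathbb C^2\otimes W$. Here $K'$ has type $C_3,A_5,D_6,E_7$ respectively, and $W=V(\omega)$ is symplectic of dimension $6d+8$. We write
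$$(c\otimes w,c'\otimes w')=[c,c']\langle w,w'\rangle,\qquad e=c_0\otimes w_0 .$$
We denote the $K$-type $S^\ell\mathbb C^2\otimes V(m\omega)$ by $(\ell;m)$. Put
$$\delta=d/2,\qquad r=d+1,\qquad P(n)=n(n+\delta)(n+2\delta),$$
$$[n]=\prod_{j=1}^nP(j),\qquad \Lambda(n)=\prod_{j=1}^nP(j+r).$$

Let $Y'\subset W$ be the cone of highest weight vectors. Let $R_n\simeq V(n\omega)$ be its space of functions of degree $n$. Weyl's formula gives $\dim R_n=\Lambda(n)/[n]$.

Put $\xi_w=\langle w,\cdot\rangle$. We norm $R_n$ invariantly so that $\|\xi_w^n\|^2=[n]$ for unit vectors $w\in Y'$. The adjoints of the multiplication operators are then the operators $D_w:R_n\to R_{n-1}$ given by
$$D_w\xi_{w'}^n=P(n)\langle w,w'\rangle\xi_{w'}^{n-1},\qquad w'\in Y'.$$
The same construction on $\mathbb C^2$, with $P(n)$ replaced by $n$, gives the Fischer norm and the derivatives $\partial_c$.

In this notation, [B, Corollary 6.2, Theorems 6.3 and 6.8, Table 6.9] say the following. We have
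$$H_n=\mathbb C_{n+d}[u_1,u_2]\otimes R_n\simeq(n+d;n).$$
Up to one overall constant, the squared norm on $H_n$ is the product one divided by $(r)_n(r+1)_n$. An element $v\in\mathfrak p$ acts by $i(f_v+T_v)$, where $T_v$ is the adjoint of $f_{\bar v}$. Thus
$$T_{c\otimes w}=\frac{\partial_c\otimes D_w}{(n+r-1)(n+r)}\quad\text{on }H_n .\tag{4.1}$$

By [B, Theorem 6.1], the numerator of $T_e$ commutes with $f_e$. Hence $D_w$ commutes with $\xi_w$ for $w\in Y'$, and so
$$D_w(\xi_w^a\xi_{w'}^j)=P(j)\langle w,w'\rangle\,\xi_w^a\xi_{w'}^{j-1}\qquad(w,w'\in Y').\tag{4.2}$$

**Lemma 4.1.** *Let $m=a+b$. As a function of $(w_1,w_2)\in Y'\times Y'$,*
$$\big\|\langle w_0,w_1\rangle^a\langle w_0,w_2\rangle^b\langle w_1,w_2\rangle^j\big\|^2=[a][b][j]\,\Lambda(m+j)/\Lambda(m).$$
*The analogous squared norm on $\mathbb C^2$ is $a!\,b!\,j!\,(m+j+1)!/(m+1)!$.*

**Proof.** Let $w_0$ vary too. We get an invariant $J_{a,b,j}\in R_{a+b}\otimes R_{a+j}\otimes R_{b+j}$.

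By (4.2), the operator $D_{w_2}$, acting in the variable $w_1$, sends $J_{a,b,j}$ to $\pm P(a)J_{a-1,b+1,j}$. Its adjoint sends $J_{a-1,b+1,j}$ to $\pm P(b+1)J_{a,b,j}$. Therefore $\|J_{a,b,j}\|^2/([a][b][j])$ does not change when a unit is moved from $a$ to $b$.

By symmetry in the three variables, this quotient depends only on $n=a+b+j$. At $(n,0,0)$ it equals $[n]\dim R_n=\Lambda(n)$. By Schur's lemma, evaluating at a unit vector $w_0$ divides the squared norm by $[m]\dim R_m=\Lambda(m)$. The proof for $\mathbb C^2$ is the same. ∎

Write $z_1=u\otimes w_1$ and $z_2=v\otimes w_2$, with coordinates chosen so that $[c_0,u]=u_1$. The highest weight vectors of $H_0\otimes H_0$ are
$$\sigma_k=(u_1v_1)^k[u,v]^{d-k},\qquad 0\le k\le d .$$
Let $W_{m,k}$ be the space $W_\tau$ for $\tau=(m+2k;m)$. By Proposition 3.2 it has the orthogonal basis
$$e_{a,b,j}=x^ay^bt^j\sigma_k,\qquad a+b=m,\quad j\ge0 .$$
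For such a vector we put $N_1=a+j+r$ and $N_2=b+j+r$.

**Proposition 4.2.** *The operator $L=-\Omega/2$ acts on $W_{m,k}$ by*
$$\begin{aligned}Le_{a,b,j}={}&e_{a,b,j+1}+\Gamma\,e_{a,b,j}+C\,e_{a,b,j-1}\\&+\frac{P(a)(a+k)}{(N_1-1)N_1}\,e_{a-1,b+1,j}+\frac{P(b)(b+k)}{(N_2-1)N_2}\,e_{a+1,b-1,j},\end{aligned}\tag{4.3}$$
*where*
$$\Gamma=N_1^2+N_2^2+6+12\delta+4\delta^2-m^2-mk-k^2-k-(2+3\delta)m,$$
$$C=\frac{P(j)(j+d-k)\,P(m+j+r)(m+j+r+k)}{(N_1-1)N_1(N_2-1)N_2}.$$
*Moreover $C=\|e_{a,b,j}\|^2/\|e_{a,b,j-1}\|^2$ for $j\ge1$.*

**Proof.** Let $v_\alpha$ be a real orthonormal basis of $\mathfrak p$, and put $f_\alpha=f_{v_\alpha}$, $T_\alpha=T_{v_\alpha}$. The Casimir of $\mathfrak k$ acts on $(\ell;m)$ by
$$C_K(\ell;m)=\tfrac12\ell(\ell+2)+\tfrac32m(m+2r).$$

On $H_1$ the operator $\sum f_\alpha T_\alpha$ is the scalar $P(1)/(r+1)$, by (4.1). Taking traces, we find that $\sum T_\alpha f_\alpha$ acts on $H_0$ by $4(1+\delta)(2+3\delta)$. So $\Omega$ acts on $H$ by
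$$c_\pi=C_K(d;0)-4(1+\delta)(2+3\delta)=-(1+\delta)(8+10\delta).$$

On the part of $W_{m,k}$ of bidegree $(n_1,n_2)$ we therefore have
$$L=-c_\pi+\tfrac12\big(C_K(H_{n_1})+C_K(H_{n_2})-C_K(m+2k;m)\big)+\sum_\alpha(f_\alpha+T_\alpha)\otimes(f_\alpha+T_\alpha).$$
The scalar terms add up to $\Gamma$.

Next, $\sum f_\alpha\otimes f_\alpha$ is multiplication by $t$, and $\sum T_\alpha\otimes T_\alpha$ is its adjoint. This gives the coefficient $C$ as a ratio of squared norms. We compute the ratio from Lemma 4.1, using the exponents $(a,b,j)$ on $Y'$ and $(a+k,\,b+k,\,j+d-k)$ on $\mathbb C^2$.

Finally, $\sum T_\alpha\otimes f_\alpha$ is $T_{z_2}$ acting in the variable $z_1$. By (4.1) and (4.2) it gives the fourth term of (4.3). The fifth term follows by symmetry. ∎

## §5. Decomposition of the Tensor Square.

Let $O_{\mathbb R}$ be the set of real points of $O_{\min}$. It is a single $G$-orbit. Put $\rho_0=3d+5$. For $\varepsilon\in\{0,1\}$ and $s\in\mathbb C$, let $I(\varepsilon,s)$ be the representation of $G$ on functions on $O_{\mathbb R}$ satisfying
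$$F(\lambda Z)=\mathrm{sgn}(\lambda)^\varepsilon|\lambda|^{-(\rho_0+s)/2}F(Z),\qquad\lambda\in\mathbb R^*.$$
It is induced from a character of the Heisenberg parabolic, and it is unitary for imaginary $s$. It is irreducible for $s$ outside a countable set ([W, §10.5]).

Let $\theta$ be the highest root of $\mathfrak g$, and write $\rho=\rho_M+\rho_0\theta/2$. Then $I(\varepsilon,s)$ has infinitesimal character $\chi_s=\rho_M+s\theta/2$. So $\Omega$ acts on it by
$$c(s)=\tfrac12(s^2-\rho_0^2).$$

Let $\mathfrak q=\mathfrak l\oplus\mathfrak u$ be the parabolic subalgebra spanned by the non-negative eigenspaces of $\mathrm{ad}\,h$.

**Theorem 5.1.** *The decomposition (1.2) holds, and it is multiplicity free. The sum is over the integers $n>(d+1)/2$. Moreover:*

(i) *$A_n$ is irreducible and has infinitesimal character $\chi_{2n-d-1}$.*

(ii) *$A_n$ contains exactly once the $K$-type $(2n;0)$ if $n\le d$, and the $K$-type $(n+d;n-d)$ if $n\ge d$. It is generated by the corresponding vector (5.3) below.*

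(iii) *For $n\ge2d+3$ we have $A_n\simeq A_{\mathfrak q}\big((n-2d-3)\psi\big)$.*

(iv) *The flip of the two factors acts by $(-1)^{d+\varepsilon}$ on the integral of the $I(\varepsilon,i\nu)$, and by $(-1)^{d+n}$ on $A_n$.*

We use two standard facts. The vectors of $H\otimes H$ are analytic, so the closure of a $(\mathfrak g,K)$-submodule is $G$-stable. Also $\Omega$ is essentially self-adjoint on $H\otimes H$, and its spectral projections commute with $G$.

**Proposition 5.2.** *Put*
$$p_1=3d+5+2k,\quad p_2=d+1-2k,\quad p_3=3d+3-2k,\quad p_4=d+3+2k .$$
*The spectral measure $m_k$ of $\Omega$ at $\sigma_k$ has an absolutely continuous part on the points $c(i\nu)$, $\nu>0$. Its density is a positive multiple of*
$$\Big|\,\Gamma(i\nu/2)^{-1}\prod_{l=1}^4\Gamma\big((p_l+i\nu)/4\big)\Big|^2.\tag{5.1}$$
*The rest of $m_k$ consists of one positive mass at each point $c(s)$ with*
$$s=2k-d-1-4l>0,\qquad l=0,1,2,\dots$$

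**Proof.** For $m=0$, formula (4.3) is a three-term recurrence. Put $N=j+r$ and
$$\mathsf A_j=\frac{(N+r)(N+1+\delta)(N+1+k)}{N},\qquad \mathsf C_j=\frac{j(j+\delta)(j+d-k)}{N}.$$
Direct expansion gives
$$C=\mathsf A_{j-1}\mathsf C_j,\qquad\Gamma=\mathsf A_j+\mathsf C_j+\tfrac14(\rho_0^2-p_1^2).$$
Write $L=\frac14(\rho_0^2+\nu^2)$. We then have the recurrence of the monic Wilson polynomials in $(\nu/4)^2$ with parameters $p_l/4$ ([K-L-S, §9.1]).

All pairwise sums of the parameters are positive, and only $p_2$ can fail to be positive. Wilson's orthogonality relations ([K-L-S, (9.1.2), (9.1.3)]) give the stated measure. The density (5.1) decays exponentially in $\nu$, so the measure is determined by its moments. ∎

Since $W_{0,k}=\mathbb C[\Omega]\sigma_k$, the closure of $W_{0,k}$ is $L^2(m_k)$.

**Proposition 5.3.** *Put $s=2(m+k)-d-1$. The linear form on $W_{m,k}$ defined by*
$$\varphi(e_{a,b,j})=(-1)^{a+j}\,\frac{(r)_j\,(r-\delta)_j\,(r-k)_j\,(m+2r)_j}{(r+a)_j\,(r+b)_j}\tag{5.2}$$
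*satisfies $\varphi\circ\Omega=c(s)\varphi$. If $s>0$, then*
$$w_{m,k}=\sum_{a+b=m}\ \sum_{j\ge0}\frac{\varphi(e_{a,b,j})}{\|e_{a,b,j}\|^2}\,e_{a,b,j}\tag{5.3}$$
*converges, and it is an eigenvector of $\Omega$ with eigenvalue $c(s)$.*

**Proof.** Put $U=j+r$ and $V=m+j+r$, so that $N_1=U+a$ and $N_2=U+b$. Put $q(\lambda)=\lambda(\lambda+\delta)(\lambda+k)$. Substituting (5.2) in (4.3) gives
$$\frac{\varphi(Le_{a,b,j})}{\varphi(e_{a,b,j})}=\Gamma-\frac{S}{N_1N_2},$$
where
$$S=-q(-U)(V+r)+(U-r)q(V)+q(a)(b+r)+q(b)(a+r).$$

The expression $S$ is linear in $q$, and $N_1N_2=UV+ab$. For $q=\lambda^3,\ \lambda^2,\ \lambda$, the quotient $S/(N_1N_2)$ equals, respectively,
$$N_1^2+N_2^2-3rm,\qquad m-2r,\qquad 2 .$$
Therefore
$$\Gamma-\frac S{N_1N_2}=6+14\delta+8\delta^2+r(m+k)-(m+k)^2=\tfrac14(\rho_0^2-s^2).$$
This proves the first assertion.

By Proposition 4.2, the ratio of successive terms of $\sum_j|\varphi(e_{a,b,j})|^2/\|e_{a,b,j}\|^2$ is
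$$\frac{U(U-\delta)(U-k)(V+r)^2(N_1+1)(N_2+1)}{(j+1)\,P(V+1)\,(V+1+k)\,N_1N_2}=1-\frac{s+1}{j}+O(j^{-2}).$$
So (5.3) converges exactly when $s>0$. It is then an eigenvector, by essential self-adjointness. ∎

## §6. Generators and the Proof of Theorem 5.1.

We first find the continuous spectrum. Let $\mathcal C_\varepsilon$ be the closed subrepresentation generated by $\sigma_\varepsilon$, for $\varepsilon=0,1$.

**Proposition 6.1.** *We have $\mathcal C_\varepsilon\simeq\int_0^\infty I(\varepsilon,i\nu)\,d\nu$. An irreducible subrepresentation of $\pi\widehat\otimes\pi$ on which $\Omega$ acts by $c(s)$ has infinitesimal character $\chi_s$.*

**Proof.** By uniqueness $H$ is self-dual. Let $\beta$ be an invariant bilinear form on it. For $n\ge0$ define
$$\Phi_n(a\otimes a')(Z)=\beta(\pi(Z)^na,a'),\qquad Z\in O_{\mathbb R}.$$
This is a $(\mathfrak g,K)$-map into the space $V(n\theta)$ of polynomials of degree $n$ on $O_{\mathbb R}$. That space lies in $I(\varepsilon,s_n)$, where $\varepsilon\equiv n$ mod $2$ and $s_n=-\rho_0-2n$.

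The operators $\pi(Z)^n$ span $\pi(\mathcal U(\mathfrak g))$, because the associated graded algebra is $\mathbb C[O_{\min}]$ ([B, Theorem 6.4]). By the Jacobson density theorem, the $\Phi_n$ have no common kernel.

Let $z$ be central in $\mathcal U(\mathfrak g)$. Then $\chi_s(z)$ is an even polynomial in $s$, say $p(c(s))$. The element $z-p(\Omega)$ is killed by every $\Phi_n$, so it acts by zero on $H\otimes H$. This proves the second assertion.

Let $E$ be the highest root vector of $\mathfrak{sl}_2\subset\mathfrak k$. The maximal compact subgroup is transitive on the rays of $O_{\mathbb R}$. The complexified stabilizer of a ray is the kernel of $\psi$ on $K_0$ ([B, §§3, 4]), and this kernel maps onto a maximal torus of $SL_2$. So the $K$-type $(2k;0)$ occurs exactly once in $I(0,s)\oplus I(1,s)$. Its highest weight vector $v_k$ is given on the unit sphere by $(E,Z)^k$, and it lies in the summand with $\varepsilon\equiv k$.

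Now $W_{0,\varepsilon}=\mathbb C[\Omega]\sigma_\varepsilon$ is infinite-dimensional, while each $\Phi_n$ maps it into a line. Hence $\Phi_n(\sigma_\varepsilon)$ is a non-zero multiple of $v_\varepsilon$ for infinitely many $n$.

Let $u\in\mathcal U(\mathfrak g)$. The component of $u\sigma_\varepsilon$ in $W_{0,\varepsilon}$ is $p_u(\Omega)\sigma_\varepsilon$ for some polynomial $p_u$. In $I(\varepsilon,s)$, the component of $uv_\varepsilon$ along $v_\varepsilon$ is $q_u(s)v_\varepsilon$ for some polynomial $q_u$. Applying the $\Phi_n$, we get $q_u(s)=p_u(c(s))$ for infinitely many $s$, hence for all $s$.

By Proposition 5.2, $m_0$ and $m_1$ have no point masses. Normalizing $\|v_\varepsilon\|=1$, we obtain
$$\langle u\sigma_\varepsilon,\sigma_\varepsilon\rangle=\int_0^\infty\langle uv_\varepsilon,v_\varepsilon\rangle_{I(\varepsilon,i\nu)}\,dm_\varepsilon(\nu).\tag{6.1}$$

Let $\tilde v$ be the constant section $v_\varepsilon$ of $\int I(\varepsilon,i\nu)\,dm_\varepsilon$. It is a smooth vector, since $m_\varepsilon$ has finite moments. By (6.1), $\|u\tilde v\|=\|u\sigma_\varepsilon\|$ for all $u$, so $\tilde v$ is analytic. The two vectors then have the same matrix coefficient on $G$, and so they generate isomorphic representations.

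Finally, $\tilde v$ is cyclic, because almost every $I(\varepsilon,i\nu)$ is irreducible and $\Omega$ separates the values $\nu>0$. The measure $m_\varepsilon$ is equivalent to $d\nu$ by (5.1). ∎

To control the rest of the tensor square we need two covariants. Put $\eta=(E,[z_1,z_2])$. It is a non-zero multiple of $u_1v_1\langle w_1,w_2\rangle$. So $\eta\sigma_k$ is a non-zero multiple of $t\sigma_{k+1}$ for $k<d$.

**Lemma 6.2.** *For $z=z_1+z_2$ with $z_1,z_2\in Y$,*
$$(E,(\mathrm{ad}\,z)^3e)=3(x-y)\eta,\qquad(E,(\mathrm{ad}\,z)^4E)=6\eta^2 .$$

**Proof.** We may assume $t\ne0$. Then $z_1,z_2$ generate a long root $\mathfrak{sl}_2$, and $\mathrm{ad}\,z$ has eigenvalues $0,\pm\sqrt t,\pm2\sqrt t$. The last two eigenspaces span the plane with orthogonal basis $z_1-z_2$, $[z_1,z_2]$. These vectors have squares $-2t$ and $2t^2$. Let $\mathrm{pr}$ be the orthogonal projection onto this plane. Then
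$$(\mathrm{ad}\,z)^3-t\,\mathrm{ad}\,z=3t\,\mathrm{ad}\,z\circ\mathrm{pr},\qquad(\mathrm{ad}\,z)^4-t(\mathrm{ad}\,z)^2=12t^2\,\mathrm{pr}.$$

We have $(E,[z,e])=0$, since $[e,E]=0$. We also have $(E,(\mathrm{ad}\,z)^2E)=-2(E,z)^2=0$. Since $\mathfrak k\perp\mathfrak p$,
$$\mathrm{pr}(e)=-\frac{x-y}{2t}(z_1-z_2),\qquad\mathrm{pr}(E)=\frac{\eta}{2t^2}[z_1,z_2].$$
Both formulas now follow, using $[z,z_1-z_2]=-2[z_1,z_2]$. ∎

Let $\Xi,\Psi\in\mathcal U(\mathfrak g)$ be the symmetrizations of these two polynomials in $z\in\mathfrak p$. They are $B$-eigenvectors of types $(3;1)$ and $(4;0)$.

Let $M_0$ be the $(\mathfrak g,K)$-submodule generated by $H_0\otimes H_0$. For $m\ge1$, let $M_m$ be generated by $M_{m-1}$ and $x^m\sigma_d$.

**Proposition 6.3.** *We have*
$$\overline{M_0}=\mathcal C_0\oplus\mathcal C_1\oplus\bigoplus_{(d+1)/2<n\le d}A_n ,$$
*where $A_n$ is irreducible and is generated by $w_{0,n}$.*

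**Proof.** The flip multiplies $\sigma_k$ by $(-1)^{d-k}$, so $\mathcal C_0\perp\mathcal C_1$.

By Proposition 6.1, the intersection of $\mathcal C_0\oplus\mathcal C_1$ with $\overline{W_{0,k}}=L^2(m_k)$ has Lebesgue spectrum on all of $\nu>0$. So it is the whole absolutely continuous part. Consequently the complement of $\mathcal C_0\oplus\mathcal C_1$ in $\overline{M_0}$ is generated by the eigenvectors at the point masses of the $m_k$.

Let $A(k,s)$ be generated by the eigenvector of $m_k$ at $c(s)$. Its generating $K$-type has multiplicity one in that eigenspace, so $A(k,s)$ is irreducible. Put $A_k=A(k,2k-d-1)$. It remains to show that $A(k,s)=A(k-2,s)$ whenever $0<s<2k-d-1$ is a mass of $m_k$. In this situation $2k>d+5$.

By Lemma 6.2, $\Psi\sigma_{k-2}=p(\Omega)\sigma_k$ with $p$ of degree $2$. The $W_{0,k-2}$-component of $\Psi^*\Psi\sigma_{k-2}$ is $R(\Omega)\sigma_{k-2}$ for some polynomial $R$. Since $\Psi$ commutes with the spectral projections of $\Omega$, we get
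$$|p|^2\,dm_k=R\,dm_{k-2}.$$
By (5.1), the ratio of the densities of $m_k$ and $m_{k-2}$ is a constant times
$$\frac{\big((p_1-4)^2+\nu^2\big)\big((p_4-4)^2+\nu^2\big)}{(p_2^2+\nu^2)(p_3^2+\nu^2)} .$$
Here $|p_2|<p_3<p_4-4<p_1-4$, so nothing cancels. Thus the two roots of $p$ are $c(p_2)$ and $c(p_3)$.

Our $s$ is smaller than $|p_2|$, so $p(c(s))\ne0$. Hence $\Psi$ maps the $c(s)$-component of $\sigma_{k-2}$ to a non-zero multiple of that of $\sigma_k$. This gives $A(k,s)=A(k-2,s)$. ∎

**Proposition 6.4.** *For $m\ge1$,*
$$W_{m,k}\subset M_{m-1}\quad(0\le k<d),\qquad W_{m,d}\subset M_{m-1}+\mathbb C\,x^m\sigma_d .\tag{6.2}$$
*Moreover $\bigcup_mM_m=H\otimes H$.*

**Proof.** We have $W_{0,k}\subset M_0$. By induction we may assume $W_{m-1,k}\subset M_{m-1}$ for all $k$. The element $e$ maps $W_{m-1,k}$ to $W_{m,k}$, with leading term $i(x+y)$.

Suppose $k<d$. Let $F\in\mathfrak{sl}_2$ be the lowering operator $u_2\partial_{u_1}+v_2\partial_{v_1}$. The element
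$$\Theta=(m+2k+1)[F,e]-eF$$
maps $W_{m-1,k+1}$ to $W_{m,k}$. On $x^ay^bt^j\sigma_{k+1}$ its leading term is, up to a non-zero constant,
$$\big((a+k+1)y-(b+k+1)x\big)\,x^ay^bt^j\sigma_k .$$
This linear form is independent of $x+y$. So the leading terms produced by $e$ and $\Theta$ span $W_{m,k}$. Induction on the degree gives the first inclusion.

Now let $k=d$. The element $\Xi$ maps $W_{m-1,d-1}$ to $W_{m,d}$. By Lemma 6.2, its leading term on $x^ay^bt^j\sigma_{d-1}$ is a non-zero multiple of $t(x-y)\,x^ay^bt^j\sigma_d$. Modulo $x+y$ and $t(x-y)$, the space $W_{m,d}$ is spanned by $x^m\sigma_d$. This gives the second inclusion.

Finally, $H\otimes H$ is generated by $H\otimes H_0$. The highest weight vectors of $H_m\otimes H_0$ are the $x^m\sigma_k$, and these lie in $M_m$. ∎

**Proof of Theorem 5.1.** For $m\ge1$, let $A_{m+d}$ be the orthogonal complement of $\overline{M_{m-1}}$ in $\overline{M_m}$. It is generated by the projection of $x^m\sigma_d$. By (6.2), the $K$-type $(m+2d;m)$ occurs in it at most once. So $A_{m+d}$ is zero or irreducible.

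We claim that $A_{m+d}$ contains $w_{m,d}$. This vector lies in $\overline{M_m}$ and has eigenvalue $c(2m+d-1)$. By Proposition 6.3 and induction on $m$, every eigenvalue of $\Omega$ on $\overline{M_{m-1}}$ has the form $c(s)$ with $0<s<2m+d-1$. So $w_{m,d}$ is orthogonal to $\overline{M_{m-1}}$, as claimed.

Propositions 6.1, 6.3 and 6.4 now give (1.2), (i) and (ii). The decomposition is multiplicity free, since $\Omega$ separates the parameters and only $I(0,i\nu)$ is spherical.

The flip sends $e_{a,b,j}$ to $(-1)^{d-k}e_{b,a,j}$. By (5.2) it multiplies $w_{m,k}$ by $(-1)^{d+m+k}$. This gives (iv).

For (iii), the weights of $\mathfrak u\cap\mathfrak p$ are $\psi$ and the $\psi-\alpha$, where $\alpha$ runs over the $3d+4$ roots of $\mathfrak k_1$. These roots have sum $(2;2d+2)$, and $\psi=(1;1)$. Hence $2\rho(\mathfrak u\cap\mathfrak p)=(3d+3;d+3)$. For $\lambda=(n-2d-3)\psi$ we get
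$$\lambda+2\rho(\mathfrak u\cap\mathfrak p)=(n+d;n-d),$$
and $\lambda+\rho$ is conjugate to $\chi_{2n-d-1}$. When $n\ge2d+3$, the weight $\lambda$ is non-negative on the roots of $\mathfrak u$. By [V-Z, Proposition 6.1], an irreducible unitary module with this $K$-type and this infinitesimal character is then $A_{\mathfrak q}(\lambda)$. ∎

**Remark 6.5.** The finitely many $A_n$ with $n<2d+3$ are specified by their generators (5.3). We expect that they also come from $\mathfrak q$ by cohomological induction, but we have not proved this.

## §7. Examples.

**Table 7.1. The discrete spectrum of $\pi\widehat\otimes\pi$.**

| $G$ | $d$ | $n$ | $s=2n-d-1$ | $K$-type of the first $A_n$ | $A_n\simeq A_{\mathfrak q}(\lambda)$ for |
|---|---|---|---|---|---|
| $F_{4(4)}$ | 1 | $n\ge2$ | $2,4,6,\dots$ | $(3;1)$ | $n\ge5$ |
| $E_{6(2)}$ | 2 | $n\ge2$ | $1,3,5,\dots$ | $(4;0)$ | $n\ge7$ |
| $E_{7(-5)}$ | 4 | $n\ge3$ | $1,3,5,\dots$ | $(6;0)$ | $n\ge11$ |
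| $E_{8(-24)}$ | 8 | $n\ge5$ | $1,3,5,\dots$ | $(10;0)$ | $n\ge19$ |

**Example 7.2.** Let $G=E_{8(-24)}$. Then $H_0\otimes H_0=S^0\oplus S^2\oplus\dots\oplus S^{16}$ as a representation of $SL_2$. The first five summands lie entirely in the continuous spectrum. The last four contribute $A_5,A_6,A_7,A_8$. The $K$-type $S^{14}$ meets both $A_7$ and $A_5$, and $S^{16}$ meets both $A_8$ and $A_6$. The symmetric square is
$$\int_0^\infty I(0,i\nu)\,d\nu\ \oplus A_6\oplus A_8\oplus A_{10}\oplus\cdots .$$

**Example 7.3.** Let $G$ be any group as in §1.I. Apply Theorem 3.3 with $V$ the dual of a third minimal module. We find that a triple of minimal representations of $G$ carries at most one invariant trilinear form, up to a scalar.
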